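\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\WI}{W_{\mathrm{I}}}
\newcommand{\WIV}{W_{\mathrm{IV}}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof of the Instability of LIFO Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A last-in, first-out (LIFO) station always works on the job that reached it
most recently. Bramson showed in 2021 that a subcritical network of such
stations can be unstable when its input is a renewal process: in his examples,
the number of jobs tends to infinity almost surely. We give a short proof of
this theorem, for the same networks and from every initial state.

The proof needs no large deviation estimates. The LIFO rule enters through one
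application of Doob's inequality, after which the growth of the network is a
deterministic consequence of the strong law of large numbers. The argument
applies to every bounded interarrival time with mean 1 whose square root has
sufficiently small mean.
\end{abstract}

\section{Introduction}
\label{intro}

A station with the preemptive LIFO discipline serves, at each moment, the job
present that arrived there last, whatever its class. An interrupted job later
resumes where it stopped. Subcritical networks of such stations are stable when
their input is Poisson (\cite{BCMP75}, \cite{Ke75,Ke76}). \cite{Br21} proved
that this can fail for renewal input. Our purpose is to give a simpler proof of
his theorem.

Bramson's network has two routes, $1\to2\to3$ and $4\to5\to6$, and is shown in
Figure \ref{fig1}. Station I serves Classes 1 and 6, and Station IV serves
Classes 3 and 4. Classes 2 and 5 each have a station to themselves.

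\begin{figure}[ht]
\[
\begin{array}{ccccccc}
 & \text{Station I} & & & & \text{Station IV} & \\[4pt]
\longrightarrow & \boxed{1} & \longrightarrow & \boxed{2} & \longrightarrow
 & \boxed{3} & \longrightarrow \\[8pt]
\longleftarrow & \boxed{6} & \longleftarrow & \boxed{5} & \longleftarrow
 & \boxed{4} & \longleftarrow
\end{array}
\]
\caption{The two routes. Classes 1 and 6 share a server, as do Classes 3 and 4.}
\label{fig1}
\end{figure}

Service times are exponential at Classes 2 and 5 and constant at the other
classes, with means
\begin{equation}
\label{means}
m_1=m_4=\delta^3,\qquad m_2=m_5=1-\delta,\qquad m_3=m_6=m:=1-\delta+\delta^3 .
\end{equation}
Jobs enter Classes 1 and 4 according to two renewal processes, independent of
each other and of the service times, whose interarrival law $\nu$ has mean 1.
The loads at the stations are $1-\delta+2\delta^3$ and $1-\delta$, so the
network is subcritical for small $\delta$. Ties, and the order of the finitely
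many jobs present at time 0, may be settled arbitrarily.

In \cite{Br21}, $M$ is a large parameter, $\delta=M^{-1/15}$, and
\begin{equation}
\label{bramsonlaw}
\nu(\{M^{-2}\})=1-M^{-1},\qquad
\nu(dt)=M^{-1}e^{-\beta(t-\gamma M)}\,dt \ \text{ on } [\gamma M,2M],
\end{equation}
where $\beta$ and $\gamma$ make $\nu$ a probability measure with mean 1. We
will use only that, for some $b<\infty$,
\begin{equation}
\label{law}
\nu((0,b])=1,\qquad \int t\,\nu(dt)=1,\qquad \int\sqrt t\,\nu(dt)\le\delta^6 .
\end{equation}
For large $M$, the law (\ref{bramsonlaw}) satisfies (\ref{law}) with $b=2M$,
because
\[
\int\sqrt t\,\nu(dt)\le \frac1M+\frac{\sqrt{2M}}{M}\le \frac{2}{\sqrt M}
=2\delta^{15/2}\le\delta^6 .
\]

Let $Z(t)$ be the number of jobs in the network at time $t$. The \emph{total
workload} is the service these jobs still require, summed over the rest of
their routes.

\begin{theorem}
\label{main}
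Suppose $0<\delta\le1/50$. For the LIFO network in Figure \ref{fig1}, with
service times as in (\ref{means}) and interarrival law satisfying (\ref{law}),
and for any initial state,
\[
Z(t)\to\infty\quad\text{almost surely as } t\to\infty .
\]
The total workload also tends to infinity almost surely. In particular, both
conclusions hold for the law (\ref{bramsonlaw}) when $M$ is sufficiently large.
\end{theorem}

\noindent The last assertion is Theorem 1 of \cite{Br21}, together with
Remark 4 there.

\subsection{Historical context and comparison of the proofs}

Early examples of unstable subcritical networks, under priority rules, are due
to \cite{LuKu91} and \cite{RySt92}. Examples under the first-in, first-out rule
are due to \cite{Br94} and \cite{Se94}. Analyzing sample paths by means of the
law of large numbers is the basis of the fluid method of \cite{RySt92} and
\cite{Da95}, and general instability criteria of this kind were given by
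\cite{Me95}, \cite{Da96} and \cite{PuRy00}. Our argument is in that spirit, but
invokes none of these results.

The only earlier proof of the LIFO theorem that we know of is that in
\cite{Br21}, and we keep its plan. The network is Bramson's, as is the insight
that bunched arrivals give Classes 1 and 4 low priority in effect. As he does,
we show that a lopsided state can be reached with positive probability, and that
the two routes then block each other in ever longer cycles, in the manner of the
Rybko--Stolyar example. His analysis of a cycle takes four lemmas, seven
propositions and two corollaries. It follows all six classes and gives an
exponential bound on the probability that the cycle fails. We do not obtain such
a bound, and the theorem does not need one.

Three changes shorten the proof.
\begin{enumerate}
\item We bound the service that Class 1 receives between two consecutive
external arrivals by the maximum of a compensated Poisson process. This replaces
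the decomposition of the input into clusters and the accompanying tail
estimates.
\item We measure all errors against the current time $t$, rather than against
the size of the current cycle. One event then controls all cycles, and the
workloads at Stations I and IV are negligible throughout. The induction carries
only two numbers.
\item We produce the first lopsided state by suspending service completions at
Classes 2 and 5. The network need not be emptied first, and no dynamics have to
be followed.
\end{enumerate}

\subsection{Overview of the paper}

Section \ref{construction} fixes notation. Section \ref{induction} states the
induction step, Theorem \ref{step}, and deduces Theorem \ref{main} from it.
Section \ref{ideas} gives a brief motivation, on which nothing else depends.
Section \ref{behavior} establishes three inequalities for the sample paths, and
Section \ref{demonstration} derives Theorem \ref{step} from them.

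\section{Construction of the process}
\label{construction}

Throughout, $\delta\le1/50$ and $\mu=1/(1-\delta)$. We note that
\begin{equation}
\label{constants}
\mu\le1+2\delta,\qquad 1\le m\mu\le1+2\delta^3,\qquad 1/2\le m\le1/(1+\delta).
\end{equation}

Since service at Classes 2 and 5 is exponential, we may generate it by two
independent rate-$\mu$ Poisson processes $N_2$ and $N_5$, called \emph{clocks}.
When $N_j$ rings, one job leaves Class $j$ if that class is nonempty. The state
of the network consists of the ordered lists of jobs at Stations I and IV with
their residual service times, the numbers of jobs at Classes 2 and 5, and the
two residual interarrival times. Paths are right continuous, and $\F_t$ is the
history of the state and the clocks up to time $t$. Given $\F_t$, the clocks
start afresh, and so does each arrival stream at its next arrival. We restart
the process only at deterministic times.

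Write $Z_k(t)$ for the number of jobs at Class $k$. Let $A_1(t)$ and $A_4(t)$
count the external arrivals during $(0,t]$, and let $D_2(t)$ and $D_5(t)$ count
the departures from Classes 2 and 5. For any cumulative process $F$, put
$F(s,t)=F(t)-F(s)$. The two quantities that we follow are
\[
U=Z_1+Z_2,\qquad V=Z_4+Z_5 .
\]
They satisfy
\begin{equation}
\label{balance}
U(t)=U(s)+A_1(s,t)-D_2(s,t),\qquad V(t)=V(s)+A_4(s,t)-D_5(s,t),
\end{equation}
and $D_j(s,t)\le N_j(s,t)$. Finally, $\WI(t)$ and $\WIV(t)$ are the immediate
workloads at Stations I and IV, that is, the sums of the residual service times
of the jobs there.

The model is symmetric under the exchange of the two routes, which swaps $U$
with $V$ and $\WI$ with $\WIV$.

\section{The induction step}
\label{induction}

The induction step says that if $V$ is large and $U$ is small, compared with the
current time, then the network stays heavily occupied until the reverse is true.

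\begin{theorem}
\label{step}
There is an $n_0=n_0(\delta,\nu)$ with the following property. Suppose that
$n\ge n_0$, that both residual interarrival times at time $n$ are at most $b$,
and that
\begin{equation}
\label{smallwork}
\WI(n)\le3\delta^3n,\qquad \WIV(n)\le3\delta^3n .
\end{equation}
Then there is an event $G_n$, with $P(G_n\mid\F_n)\ge1/2$, on which the
following holds for every $\tau\ge n$. If
\begin{equation}
\label{lopsided}
U(\tau)\le\delta^2\tau,\qquad V(\tau)\ge\tau/2,
\end{equation}
then there is a $T\in[2\tau,\infty]$ such that
\begin{equation}
\label{growth}
U(t)+V(t)\ge t/3\quad\text{for all } t\in[\tau,T),
\end{equation}
and, if $T<\infty$,
\begin{equation}
\label{reversed}
V(T)\le\delta^2T,\qquad U(T)\ge T/2 .
\end{equation}
The same holds on $G_n$ with $U$ and $V$ exchanged.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{step}]
Put $H=U+V+\WI+\WIV$ and $E=\{H(t)\to\infty\}$. We have $H(t)\le2Z(t)+H(0)$.
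Also, the total workload is at least $m(U+V)+\WI+\WIV\ge H/2$. So it suffices to
show that $P(E)=1$.

We claim that for each $z$ there is a $p(z)>0$ such that $P(E)\ge p(z)$ whenever
$H(0)\le z$ and both initial residual interarrival times are at most $b$. Choose
$n\ge n_0$ so large that $\delta^3n\ge\max(z,1)$ and that, for all such initial
states, the event
\begin{itemize}
\item[(i)] $n/2\le A_4(n)\le2n$
\end{itemize}
has probability at least $1/2$. Set $k=\lceil\delta^3n\rceil$, and consider also
the events
\begin{itemize}
\item[(ii)] neither clock rings during $(0,n]$;
\item[(iii)] the $k$ interarrival times that follow the first arrival at Class 1
all exceed $\delta^{-3}$.
\end{itemize}
The number $q=\nu((\delta^{-3},\infty))$ is positive, since otherwise
(\ref{law}) would give $1\le\delta^{-3/2}\delta^6$. The three events are
independent, so they occur together with probability at least
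$e^{-2\mu n}q^k/2$.

When they do, $A_1(n)\le k\le2\delta^3n$, and no job leaves Class 2 or Class 5
by time $n$. Hence
\[
U(n)\le z+2\delta^3n\le\delta^2n,\qquad V(n)\ge n/2,\qquad
\WI(n),\,\WIV(n)\le z+2\delta^3n\le3\delta^3n .
\]
Thus (\ref{smallwork}) holds, as does (\ref{lopsided}) with $\tau=n$. On $G_n$,
apply Theorem \ref{step} repeatedly, exchanging $U$ and $V$ each time and
stopping if $T=\infty$. The time at least doubles at each step, so
$U(t)+V(t)\ge t/3$ for all $t\ge n$. This proves the claim, with
$p(z)=e^{-2\mu n}q^k/4$.

Now take any initial state. Once each stream has had an arrival, both residual
interarrival times are at most $b$. From then on, the claim gives
$P(E\mid\F_t)\ge p(z)$ on $\{H(t)\le z\}$. On $E^c$, there is an integer $z$
with $H(t)<z$ at arbitrarily large times, and so, by right continuity, at
arbitrarily large rational times. But L\'evy's zero-one law states that
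$P(E\mid\F_t)\to1_E$ almost surely as $t\to\infty$ through the rationals.
Therefore $P(E^c)=0$.
\end{proof}

\section{Basic ideas behind the proof of Theorem \ref{step}}
\label{ideas}

Up to errors of order $\delta^3t$, the network obeys three rules.
\begin{itemize}
\item[(a)] $V$ falls no faster than at a rate of about $\delta$, since Class 5
is only slightly faster than its input.
\item[(b)] Class 4 can stay nonempty only while Class 2 releases jobs at full
speed, since nothing else can keep Station IV occupied.
\item[(c)] While Class 5 is nonempty, new jobs do not get through Class 1.
\end{itemize}
Only (c) involves the LIFO rule. In a gap of length $\xi$ between arrivals at
Class 1, the jobs sent on by Class 5 go ahead of every Class 1 job. They form a
slightly overloaded queue, which leaves the server free for an expected time of
order at most $\sqrt\xi$. By (\ref{law}), this is on average far less than the
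time $\delta^3$ that one Class 1 job needs.

Suppose now that $U$ is small and $V$ is large at time $\tau$. Class 2 has too
few jobs to run at full speed for long, so by (b) Class 4 soon empties into
Class 5. By (c), the supply to Class 2 is then cut off, and so by (b) Class 4
remains nearly empty. Class 5 can therefore run out of jobs only when $V$ is
small. By (a), this takes a time of order at least $\tau/\delta$, during which
$U$ grows at rate 1.

\section{Behavior on the event $G_n$}
\label{behavior}

\subsection{Two lemmas}

Let $a_1<a_2<\cdots$ be the external arrival times at Class 1, and define
\[
Y_i=\sup_{0\le r\le a_{i+1}-a_i}\big(r-mN_5(a_i,a_i+r)\big)\ \ge0,
\qquad R_1(t)=\sum_{i:\,a_i\le t}Y_i .
\]
Define $R_4$ in the same way from the arrivals at Class 4 and the clock $N_2$.
These processes depend only on the arrival streams and the clocks.

\begin{lemma}
\label{lifo}
The pairs $(a_{i+1}-a_i,Y_i)$ are i.i.d., and $E[Y_i]\le3\delta^6$. If $Z_5>0$
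on $(s,t)$, then at most $R_1(s,t)/\delta^3$ of the jobs that enter Class 1
during $(s,t]$ leave it by time $t$.
\end{lemma}

\begin{proof}
The pairs are i.i.d.\ because $N_5$ is independent of the arrivals and has
stationary independent increments. Since $m\mu\ge1$, we have
$r-mN_5(r)\le m(\mu r-N_5(r))$. Doob's $L^2$ inequality for the martingale
$\mu r-N_5(r)$ gives
\[
E\Big[\sup_{r\le x}\big(\mu r-N_5(r)\big)\Big]\le2\sqrt{\mu x}.
\]
Integrating over $x$ with respect to $\nu$ yields
$E[Y_i]\le2m\sqrt\mu\,\delta^6\le3\delta^6$.

For the last assertion, fix $i$ with $s<a_i\le t$. Let
$r\in(a_i,a_{i+1}\wedge t)$ be a time at which a Class 1 job is in service. That
job arrived no later than $a_i$. Since Class 5 has been nonempty, exactly
$N_5(a_i,r)$ jobs entered Class 6 during $(a_i,r]$, and by the LIFO rule all of
them have been completed. The time given to Class 1 during $(a_i,r]$ is
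therefore at most
\[
r-a_i-mN_5(a_i,r)\le Y_i .
\]
Taking the supremum over such $r$, we see that Class 1 receives at most $Y_i$
units of service during $(a_i,a_{i+1}\wedge t)$. Summing over $i$, it receives
at most $R_1(s,t)$ units between the first arrival after $s$ and time $t$. Each
job that both enters and leaves Class 1 during $(s,t]$ uses $\delta^3$ of these.
\end{proof}

We define $G_n$ to be the event that, for all $n\le s\le t$, $k\in\{1,4\}$ and
$j\in\{2,5\}$,
\begin{equation}
\label{good}
|A_k(s,t)-(t-s)|\le\delta^3t,\qquad
N_j(s,t)\le\mu(t-s)+\delta^3t,\qquad
R_k(s,t)\le4\delta^6t .
\end{equation}

\begin{lemma}
\label{slln}
There is an $n_0\ge\delta^{-3}$ such that $P(G_n\mid\F_n)\ge1/2$ whenever
$n\ge n_0$ and both residual interarrival times at time $n$ are at most $b$.
\end{lemma}

\begin{proof}
Let $F$ be one of the six processes in (\ref{good}), and let $\lambda$ be $1$,
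$\mu$ or $E[Y_1]$, accordingly. Given $\F_n$, we can write
$F(n,n+r)=F^\circ(r-u)$. Here $u\in[0,b]$ is the residual interarrival time (or
$0$, for a clock), $F^\circ$ vanishes at negative times, and the law of
$F^\circ$ depends neither on $n$ nor on $\F_n$. By the strong law of large
numbers, $F^\circ(r)/r\to\lambda$ almost surely, and so
\[
K=\sup_{r\ge0}\big(|F^\circ(r)-\lambda r|-\delta^6r/2\big)<\infty
\quad\text{almost surely.}
\]
For large $n$, with probability at least $1/2$, all six processes satisfy
$K+\lambda b\le\delta^6n/2$. In that case $|F(n,t)-\lambda(t-n)|\le\delta^6t/2$
for all $t\ge n$. Hence $|F(s,t)-\lambda(t-s)|\le\delta^6t$ for $n\le s\le t$,
which implies (\ref{good}).
\end{proof}

\subsection{Three inequalities}

The rest of the argument is deterministic. The following proposition is the
precise form of the rules in Section \ref{ideas}.

\begin{proposition}
\label{rules}
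Suppose that (\ref{smallwork}) holds and $G_n$ occurs, and let $n\le s\le t$.
\begin{itemize}
\item[(a)] $V(t)\ge V(s)-3\delta t$.
\item[(b)] If $Z_4>0$ on $(s,t)$, then
$D_2(s,t)\ge(1+\delta)(t-s)-11\delta^3t$.
\item[(c)] If $Z_5>0$ on $(s,t)$, then $U(t)\ge t-s-5\delta^3t$ and
$D_2(s,t)\le U(s)+4\delta^3t$.
\end{itemize}
The same statements hold with the two routes exchanged.
\end{proposition}

\begin{proof}
(a) By (\ref{constants}), (\ref{balance}) and (\ref{good}),
\[
V(t)-V(s)\ge-(\mu-1)(t-s)-2\delta^3t\ge-3\delta t .
\]

(b) The work entering Station IV during $(s,t]$ is
$mD_2(s,t)+\delta^3A_4(s,t)$. Let $X(s,t)$ be this amount minus $t-s$. By
(\ref{constants}) and (\ref{good}), we have $mD_2(s,t)\le t-s+3\delta^3t$ and
$A_4(s,t)\le2t$. So $X(s,t)\le5\delta^3t$ for all $n\le s\le t$. The usual
formula for the workload of a non-idling server now gives, for every $s\ge n$,
\[
\WIV(s)=\max\Big\{\WIV(n)+X(n,s),\ \sup_{n\le r\le s}X(r,s)\Big\}\le8\delta^3s .
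\]
If $Z_4>0$ on $(s,t)$, then Station IV works throughout this interval, so
\[
t-s\le\WIV(s)+mD_2(s,t)+\delta^3A_4(s,t)\le mD_2(s,t)+10\delta^3t .
\]
Multiply by $1+\delta$ and use $(1+\delta)m\le1$.

(c) By Lemma \ref{lifo} and (\ref{good}), at most $4\delta^3t$ of the
$A_1(s,t)\ge t-s-\delta^3t$ jobs that enter Class 1 during $(s,t]$ leave it by
time $t$. This gives the bound on $U(t)$. A job that leaves Class 2 during
$(s,t]$ is either one of these at most $4\delta^3t$ jobs or is counted in
$U(s)$. This gives the bound on $D_2(s,t)$.

The hypotheses are symmetric in the two routes, so the last assertion follows.
\end{proof}

\section{Demonstration of Theorem \ref{step}}
\label{demonstration}

\begin{proof}[Proof of Theorem \ref{step}]
Take $n_0$ from Lemma \ref{slln}, and work on $G_n$. By symmetry, it suffices to
treat a time $\tau\ge n$ satisfying (\ref{lopsided}). Set
\[
S=\inf\{t\ge\tau: Z_4(t)=0\},\qquad T=\inf\{t\ge S: Z_5(t)=0\}.
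\]
Below, (a), (b) and (c) refer to Proposition \ref{rules}.

\emph{Class 4 empties quickly.} For finite $t\in[\tau,S]$, it follows from
(\ref{balance}), (\ref{good}) and (b) that
\[
0\le U(t)\le\delta^2\tau-\delta(t-\tau)+12\delta^3t
\le2\delta^2\tau-\tfrac{\delta}{2}(t-\tau).
\]
Hence
\begin{equation}
\label{atS}
S\le(1+4\delta)\tau,\qquad U(S)\le2\delta^2\tau .
\end{equation}

\emph{The network stays heavily occupied until time $T$.} For finite
$t\in[\tau,T]$, (c) and (a) give
\begin{equation}
\label{lower}
U(t)\ge t-S-5\delta^3t,\qquad V(t)\ge\tau/2-3\delta t,
\end{equation}
the first bound being trivial when $t<S$. Adding these, and using (\ref{atS})
and $\tau\le t$, we get $U(t)+V(t)\ge t/2-8\delta t\ge t/3$. This is
(\ref{growth}). If $T=\infty$, the proof is complete.

\emph{At time $T$ the roles are reversed.} Suppose $T<\infty$, and let
$v=\sup\{t\in[S,T]:Z_4(t)=0\}$. Then $Z_4>0$ on $(v,T)$. Since jobs arrive one
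at a time, $Z_4(v)\le1\le\delta^3T$. Using in turn $Z_5(T)=0$, (\ref{good}),
(b) on $(v,T)$, (c) on $(S,T)$, and (\ref{atS}), we obtain
\begin{align*}
V(T)=Z_4(T)&\le Z_4(v)+A_4(v,T)\le T-v+2\delta^3T\\
&\le D_2(v,T)+13\delta^3T\le U(S)+17\delta^3T\le2\delta^2\tau+17\delta^3T .
\end{align*}
Comparison with the lower bound on $V(T)$ in (\ref{lower}) shows that
\[
(1/2-2\delta^2)\,\tau\le(3\delta+17\delta^3)\,T,
\]
and so $\tau\le7\delta T$. In particular, $T\ge2\tau$. Substituting
$\tau\le7\delta T$ into the upper bound on $V(T)$ and the lower bound on $U(T)$
gives
\[
V(T)\le31\delta^3T\le\delta^2T,\qquad
U(T)\ge T-7\delta(1+4\delta)T-5\delta^3T\ge T/2 .
\]
This is (\ref{reversed}).
\end{proof}

{\bf Remark} \, We have used only two properties of the discipline at Stations I
and IV. The servers do not idle when work is present, and a job at Class 1
(respectively, Class 4) is never served while a job that entered Class 6
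(respectively, Class 3) strictly later is present. When $m/\delta^3$ is an
integer, both properties persist under LIFO if Classes 3 and 6 are each split
into consecutive classes with service time $\delta^3$. So the proof also covers
the networks of Kelly type in Corollary 1 of \cite{Br21}.

\end{document}
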